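# Aperiodic automata have subquadratic reset words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every synchronizing aperiodic automaton with $n$ states, over any alphabet, has a reset word of length $O(n^2/(\log\log n)^{1/3})$. The previous bounds were quadratic: $n(n-1)/2$ in general (Trahtman) and $\lfloor n(n+1)/6\rfloor$ for strongly connected automata (Volkov). We also prove the bound $O(n^2\log\sigma/\log n)$ for $\sigma$ letters, and the bound $12\,m^{1/3}n^{5/3}$ when the transition monoid satisfies $x^m=x^{m+1}$.

## 1. Known and new results

An *automaton* $\mathcal A=(Q,\Sigma)$ is finite, complete and deterministic, and $n=|Q|$. We write $xw$ for the image of a state $x$ under a word $w$. The automaton is *synchronizing* if it has a *reset word*, that is, a word $w$ with $|Qw|=1$. The least length of a reset word is denoted by $\operatorname{rt}(\mathcal A)$.

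The automaton is *aperiodic* if its transition monoid has no nontrivial subgroups. Equivalently, $xw^k=x$ with $k\ge1$ implies $xw=x$.

**Previous results.**

- Trahtman [7] proved $\operatorname{rt}(\mathcal A)\le n(n-1)/2$ for all synchronizing aperiodic automata.
- Volkov [8] improved this to $\lfloor n(n+1)/6\rfloor$ for strongly connected ones.
- The best known lower bound is $n+\lfloor n/2\rfloor-2$, due to Ananichev [1].

Volkov's survey [9, item B2] records these as the best known bounds. To my knowledge, no $o(n^2)$ upper bound was known, even for strongly connected aperiodic automata with two letters.

**New results.** All implied constants are absolute.

**Theorem 1.** Every synchronizing aperiodic automaton with $n\ge3$ states satisfies
$$\operatorname{rt}(\mathcal A)=O\!\left(\frac{n^2}{(\ln\ln n)^{1/3}}\right).$$

There is no assumption on the alphabet or on connectivity, so Theorem 1 improves the order of growth in both Trahtman's and Volkov's bounds for aperiodic automata. The improvement is asymptotic, and our constants make it effective only for extremely large $n$. In two natural cases the saving is much larger.

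**Theorem 2.** Every synchronizing aperiodic automaton with $n\ge2$ states and $\sigma\ge2$ letters satisfies
$$\operatorname{rt}(\mathcal A)=O\!\left(\frac{n^2\ln\sigma}{\ln n}\right).$$

**Theorem 3.** Let $m\ge1$. If $\mathcal A$ is synchronizing and $w^m$ acts as $w^{m+1}$ for every word $w$, then
$$\operatorname{rt}(\mathcal A)\le12\,m^{1/3}n^{5/3}.$$

Every aperiodic automaton satisfies the identity in Theorem 3 with $m=n$. The theorem saves a power of $n$ whenever $m\le n^{1-\varepsilon}$.

**Sources of ideas.** Section 2 uses Trahtman's stable partial order and his induction over quotients [7]. It also uses the standard reduction to strongly connected automata and automata with zero [9, Proposition 2]. The matrix $(I+\Lambda)^{-1}$ of Section 3 is familiar from the matrix-forest theorem [4]. We choose its weights by maximizing a determinant, in the manner of Kiefer and Wolfowitz [5]. Markov chains have been applied to reset words before, in a different way [2, 3]. All proofs are given in full.

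## 2. Reduction to words with small image

Let $d(x,y)$ be the least length of a word taking $x$ to $y$, or $\infty$ if there is none. Let $\operatorname{fix}(w)$ be the number of states fixed by $w$. A *zero* is a state fixed by every letter. Call an automaton *basic* if it is strongly connected or has a zero reachable from every state.

In an aperiodic automaton, the only cycles of the digraph $x\to xw$ are loops. We call the weak components of this digraph the *components of $w$*. Two facts follow.

- **(F1)** If $xw^i=xw^j$ with $i<j$, then $xw^i=xw^{i+1}$.
- **(F2)** Each component of $w$ contains exactly one fixed point. If the component has at most $k$ states, then $w^k$ maps it to that point. Hence $|Pw^n|$ is the number of components meeting $P\subseteq Q$, and $|Qw^n|=\operatorname{fix}(w)$.

**Lemma 4** (Trahtman [7]). An aperiodic automaton with $n\ge2$ has a partial order $\le$, different from equality, such that $x\le y$ implies $xw\le yw$ for all words $w$.

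*Proof.* Consider the digraph on ordered pairs of distinct states, with edges $(x,y)\to(xa,ya)$ for letters $a$ with $xa\ne ya$. Let $\mathcal M$ be a strongly connected component that no edge leaves. Every word either merges a given pair of $\mathcal M$ or maps it into $\mathcal M$.

Regard $\mathcal M$ as a set of directed edges on $Q$. Suppose it contains a cycle, and take a shortest one, $p_1\to p_2\to p_3\to\cdots$, where possibly $p_3=p_1$. Choose $s$ with $(p_1s,p_2s)=(p_2,p_3)$. By (F1) there is a largest $i\ge0$ with $p_1s^i\ne p_1s^{i+1}$. Then $s^i$ merges $p_2,p_3$ but not $p_1,p_2$. It therefore maps the cycle to a shorter nonempty closed walk, a contradiction.

So $\mathcal M$ is acyclic, and its reflexive transitive closure is the required order. ∎

**Lemma 5.** Let $\mathcal C$ be a class of aperiodic automata closed under subautomata and quotients. Let $f$ be a positive function with $f(x)/x$ nondecreasing. Suppose that every basic $n$-state automaton in $\mathcal C$ has a word $w$ with
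$$|w|+n|Qw|\le f(n).\tag{1}$$
Then every synchronizing $n$-state automaton in $\mathcal C$ has a reset word of length at most $n+3f(n)$.

*Proof.* First let $\mathcal A$ have a zero reachable from every state. Apply $w$, and then send the remaining states to the zero one at a time, using fewer than $n$ letters for each. This gives $\operatorname{rt}(\mathcal A)\le f(n)$.

Next let $\mathcal A$ be strongly connected. We prove by induction that it has a reset word of length at most $n+2f(n)$. The case $n=1$ is trivial.

For $n\ge2$, take the order of Lemma 4. Call a set *connected* if its comparability graph is connected. Images of connected sets are connected. Hence the connected components of $Q$ are the classes of a congruence, and their number $n'$ is less than $n$. By induction applied to the quotient, a word of length at most $n'+2f(n')$ maps $Q$ into one class $X$.

*Case 1: some class is a singleton.* At most $n-n'$ classes are not singletons. A shortest path in the quotient from $X$ to a singleton class therefore has length at most $n-n'$. Appending its label gives a reset word of length at most $n+2f(n')\le n+2f(n)$.

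*Case 2: no class is a singleton.* Then $n'\le n/2$, so $2f(n')\le f(n)$. The set $Xw$ is connected and has at most $|Qw|$ states. Any connected set with at least two states contains a pair $y<y'$. A word of length less than $n$ takes $y$ to a maximal element of $Q$, and so merges $y$ with $y'$. The image is again connected, so we can repeat this. By (1), we collapse $X$ with at most $f(n)$ letters. The total length is at most $n+2f(n)$.

Finally, let $\mathcal A$ be any synchronizing automaton in $\mathcal C$. The states reachable from every state form a nonempty strongly connected subautomaton $Z$. Collapsing $Z$ to a point gives a quotient with a zero reachable from every state. Thus at most $f(n)$ letters map $Q$ into $Z$, and at most $n+2f(n)$ further letters reset $Z$. ∎

## 3. Random words

Let $[v]$ be the $Q\times Q$ matrix whose $(x,y)$ entry is $1$ if $xv=y$ and $0$ otherwise. Take a finite set $V$ of nonempty words and weights $r_v\ge0$ for $v\in V$. Put
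$$r=\sum_v r_v,\qquad \Lambda=\sum_v r_v(I-[v]).$$

Build a random word $g$ from the empty word as follows. At each step, stop with probability $1/(1+r)$, or append $v$ with probability $r_v/(1+r)$ and continue. Then $\mathbb E|g|=\sum_v r_v|v|$, and
$$G:=\mathbb E\,[g]=\sum_{j\ge0}(1+r)^{-j-1}\Big(\sum_v r_v[v]\Big)^j=(I+\Lambda)^{-1}.$$
Thus $G(x,y)=\Pr(xg=y)$. In particular,
$$G(y,y)>0,\qquad \sum_{x,y}G(x,y)=n,\qquad \mathbb E\operatorname{fix}(g)=\operatorname{tr}G.\tag{2}$$

The identity $(I+\Lambda)G=I$ reads
$$G(x,y)+\sum_v r_v\big(G(x,y)-G(xv,y)\big)=\delta_{xy}.\tag{3}$$
It gives a maximum principle:

- **(MP)** If $x\ne y$ and $G(x,y)>0$, then $G(xv,y)>G(x,y)$ for some $v\in V$. Consequently $G(x,y)\le G(y,y)$ for all $x,y$.

**Lemma 6.** For every $V$ and every $R>0$, the weights can be chosen so that $\mathbb E|g|\le n/R$ and
$$\sum_{y\in Q}\big(G(y,y)-G(yv,y)\big)\le R|v|\qquad\text{for all }v\in V.\tag{4}$$
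Every summand in (4) is nonnegative.

*Proof.* The determinant of $I+\Lambda$ is a polynomial in the weights. It equals $1$ at the origin and does not vanish on the nonnegative orthant, so it is positive there. The function
$$\ln\det(I+\Lambda)-R\sum_v r_v|v|$$
tends to $-\infty$ as the weight vector tends to infinity in the orthant. It therefore attains a maximum.

At a maximum, its partial derivatives satisfy
$$\operatorname{tr}\big((I-[v])G\big)-R|v|\le0,$$
with equality whenever $r_v>0$. This is (4). Multiplying by $r_v$ and summing gives
$$R\,\mathbb E|g|=\operatorname{tr}(\Lambda G)=n-\operatorname{tr}G\le n.$$
The summands in (4) are nonnegative by (MP). ∎

## 4. Proofs of Theorems 2 and 3

Aperiodicity, the alphabet, and the identity $x^m=x^{m+1}$ all pass to subautomata and quotients. By Lemma 5, it suffices to establish (1) for basic automata.

### Proof of Theorem 3

Apply Lemma 6 with $V$ the set of nonempty words of length at most $n$, and with $R=(m/n)^{2/3}\ge1/n$.

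Fix a state $y$ that is not a zero, and put $\gamma=G(y,y)$. List the states reachable from $y$ as $y_0,\dots,y_{e-1}$, in order of distance from $y$. Then $d(y,y_i)\le i$, so (4) gives $G(y_i,y)\ge\gamma-Ri$.

We have $\gamma\le Re$. In the strongly connected case this holds because $Re=Rn\ge1$. Otherwise some $y_i$ is the zero, and then $0=G(y_i,y)\ge\gamma-Ri$. Hence
$$\sum_xG(x,y)\ge\sum_{i\ge0}\max(\gamma-Ri,0)\ge\frac{\gamma^2}{2R}.$$

By (2), the sum of $G(y,y)^2$ over these $y$ is at most $2Rn$. There is at most one zero, so Cauchy–Schwarz gives $\operatorname{tr}G\le1+n\sqrt{2R}$.

Since $|Qg^m|=\operatorname{fix}(g)$,
$$\mathbb E\big(|g^m|+n|Qg^m|\big)\le\frac{mn}{R}+n+n^2\sqrt{2R}\le(2+\sqrt2)\,m^{1/3}n^{5/3}.$$
So (1) holds with $f(x)=(2+\sqrt2)m^{1/3}x^{5/3}$. Finally, $n+3f(n)\le12m^{1/3}n^{5/3}$. ∎

### Proof of Theorem 2

We prove (1) with $f(x)=c\,x^2\ln\sigma/\ln(x+2)$ for an absolute constant $c$. Put $k=\lfloor\ln n/(2\ln\sigma)\rfloor$. If $k=0$, the empty word suffices. Assume $k\ge1$, and note that $k<n$.

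Give weight $2k$ to each nonempty word of length at most $k$. There are at most $2\sigma^k\le2\sqrt n$ such words, so $\mathbb E|g|\le4k^2\sqrt n$. By (3) with $x=y$, and by (MP), each of these words $v$ satisfies
$$G(y,y)-G(yv,y)\le\frac1{2k}.$$

Suppose $y$ is not a zero and $G(y,y)>1/k$. Then $G(x,y)\ge G(y,y)/2>0$ whenever $d(y,x)\le k$. In particular, no such $x$ is a zero. There are more than $k$ such states $x$. Otherwise they would be all the states reachable from $y$, which is impossible in a basic automaton with $n>k$. Thus $\sum_xG(x,y)\ge kG(y,y)/2$.

By (2), these states $y$ contribute at most $2n/k$ to the trace. Hence $\operatorname{tr}G\le1+3n/k$. By (F2), and since $k=O(\ln n)$,
$$\mathbb E\big(|g^n|+n|Qg^n|\big)\le4k^2n^{3/2}+n+3n^2/k=O(n^2/k).$$
This proves (1). ∎

## 5. Stable sets and the proof of Theorem 1

For $T>0$, call a set $S\subseteq Q$ *$T$-stable* if
$$|S|-|Sv|\le|v|/T\qquad\text{for every word }v.$$
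So shrinking $S$ costs at least $T$ letters per state removed.

Every set $P$ has a $T$-stable image $Pw$ with $|w|\le T|P|$. To see this, choose $w$ minimizing $|w|+T|Pw|$. Comparison with the empty word gives the length bound, and comparison with $wv$ gives stability.

**Proposition 7.** There is an absolute constant $n_0$ with the following property. Let $\mathcal A$ be a synchronizing aperiodic automaton with $n\ge n_0$ states. Let $C,D$ be positive integers with
$$C^3D\le10^{-6}\ln\ln n.$$
Then every $(n/D)$-stable set has fewer than $n/C$ states.

We prove the proposition in Section 6.

*Proof of Theorem 1.* Consider a basic aperiodic automaton with $n$ large. It is synchronizing, by the proof of Lemma 5 with $f(x)=x^2$ and $w$ empty. Let $\kappa\ge1$ be the largest integer with $8^\kappa\le10^{-6}\ln\ln n$.

Start with $P_0=Q$. For $i=1,\dots,\kappa$, let $P_i$ be an $(n/8^{\kappa-i})$-stable image of $P_{i-1}$, chosen as above. Proposition 7 with $C=2^i$ and $D=8^{\kappa-i}$ gives $|P_i|\le n/2^i$.

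The concatenation $w$ of the words used satisfies $|Qw|\le n/2^\kappa$ and
$$|w|\le\sum_{i=1}^{\kappa}\frac{n}{8^{\kappa-i}}\cdot\frac{n}{2^{i-1}}\le\frac{3n^2}{2^\kappa}.$$
Also $2^\kappa>(\ln\ln n)^{1/3}/200$. Hence (1) holds with
$$f(x)=\frac{c\,x^2}{(\ln\ln(x+16))^{1/3}}$$
for an absolute constant $c$. After increasing $c$, the empty word covers the finitely many remaining values of $n$. Lemma 5 completes the proof. ∎

## 6. Proof of Proposition 7

Put $T=n/D$. Suppose, for a contradiction, that $S$ is $T$-stable and $|S|\ge n/C$.

The plan is to place many states of an image of $S$ on a single orbit of a short word $u$. Then $u^n$ merges them more cheaply than stability allows. Steps 1–4 construct many short words, each of which drives a state along a long orbit. Step 5 uses the overlaps between these orbits to collect many states on one of them.

Set
$$L=\ln\ln n,\qquad K=100C,\qquad R=100CD,\qquad \ell=\lfloor\sqrt{\ln n}\rfloor,\qquad h=4K\ell.$$
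Each of $C,D,K,R$ is at most $L$. Every estimate below that needs $n$ to be large therefore holds uniformly in $C$ and $D$. In particular, we assume $K^2\le\ell$ and $\ln\ell\ge L/3$.

### Step 1. Moving to good states

Apply Lemma 6 with this $R$, and with $V$ the set of nonempty words of length at most $\ell$. For each state $y$ put
$$U_y=\{x:\ G(x,y)\ge G(y,y)/2\}.$$
Call $y$ *good* if $G(y,y)\ge1/K$ and $|U_y|\le K$, and *bad* otherwise. By (2), $\sum_y|U_y|\,G(y,y)\le2n$. Therefore
$$\sum_{y\text{ bad}}G(y,y)\le 3n/K.\tag{5}$$

Good states have two properties.

- **(a)** If $y$ is good and $x\in U_y$, then $d(x,y)\le K\ell$.
- **(b)** If $|v|\le\ell$, then at most $2KR|v|$ good states $y$ have $yv\notin U_y$.

For (a), start at $x$ and apply (MP) repeatedly. The value $G(\cdot,y)$ strictly increases, so the states obtained are distinct and lie in $U_y$. We reach $y$ after fewer than $K$ words of $V$. For (b), each such $y$ contributes at least $1/(2K)$ to the sum (4).

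By Lemma 6, (5) and Markov's inequality, there is a word $g$ with $|g|\le3n/R$ that fixes at most $9n/K$ bad states. By (F2) and stability, the number of components of $g$ meeting $S$ is
$$|Sg^n|\ge|S|-D|g|\ge0.97\,n/C.$$
At most $n/(8C)$ components have more than $8C$ states. For every other component meeting $S$, its fixed point lies in $Sg^{8C}$.

Put $w_0=g^{8C}$ and $S_0=Sw_0$, and let $H$ be the set of good states in $S_0$. Then
$$|w_0|\le0.24\,T,\qquad |H|\ge(0.97-0.125-0.09)\frac nC\ge\frac n{2C}.$$
By stability, every word of length less than $T$ is injective on $S$. Hence:

- **(c)** Every word of length at most $3T/4$ is injective on $S_0$.

### Step 2. Many good states can be approached by another state

Call $q\in H$ *exposed* if there are $p\in H\setminus\{q\}$ and a word $v$ with
$$|v|\le\ell,\qquad qv\in U_q,\qquad d(q,pv)\le\ell.\tag{6}$$
We show that at least $n/(4C)$ states are exposed.

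Let $W$ be the set of unexposed states of $H$. For $x\in Q$ put
$$\pi(x)=|\{q\in W:\ d(q,x)\le\ell\}|.$$
Suppose that $p\in W$ and $d(p,x)\le t$, where $1\le t\le\ell$. Choose $v$ with $pv=x$ and $|v|\le t$. Every $q\ne p$ counted by $\pi(x)$ has $qv\notin U_q$, since $q$ is unexposed. By (b),
$$\pi(x)\le1+2KRt\le3KRt.\tag{7}$$

Since $\mathcal A$ is synchronizing, some state $z$ is reachable from every state. By (7), $\pi(z)\le3KR\ell$. So all but at most $3KR\ell$ states $p\in W$ have $d(p,z)>\ell$. For each such $p$, a shortest path to $z$ contains a state at distance exactly $t$ from $p$, for every $t=1,\dots,\ell$.

Double counting and (7) now give
$$n\ \ge\ \sum_{p\in W}\ \sum_{x:\,d(p,x)\le\ell}\frac1{\pi(x)}\ \ge\ \big(|W|-3KR\ell\big)\sum_{t=1}^{\ell}\frac1{3KRt}.$$
Consequently, for large $n$,
$$|W|\le3KR\ell+\frac{3KRn}{\ln\ell}\le3KR\ell+\frac{9\cdot10^4\,C^2D\,n}{L}\le3KR\ell+\frac{0.09\,n}{C}\le\frac n{4C}.$$
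Since $|H|\ge n/(2C)$, at least $n/(4C)$ states are exposed.

### Step 3. Traps

Put $\lambda=n^{1-1/(4K)}$. For $\Delta\subseteq\Sigma$, let $y\Delta^*$ be the set of states reachable from $y$ by words over $\Delta$. Choose $\Delta$ maximizing
$$\Phi(\Delta)=\sum_{y\in Q}\min\{|y\Delta^*|,\,K+1\}-\lambda|\Delta|.$$
Since $\Phi(\Delta)\ge\Phi(\varnothing)=n$, we have $|\Delta|\le Kn^{1/(4K)}$. Let $N$ be the number of words over $\Delta$ of length at most $K$. For large $n$,
$$N\le(1+|\Delta|)^K\le(2K)^Kn^{1/4}\le n^{1/3}.$$

A *trap* is a nonempty set $B$ of at most $K$ states such that $y\Delta^*=B$ for all $y\in B$. Distinct traps are disjoint. A letter $a$ *breaks* $B$ if $Ba\not\subseteq B$. Traps have two properties.

- **(d)** Every letter of $\Sigma$ breaks at most $\lambda$ traps.
- **(e)** For every trap $B$ and every $b\in B$, some word $s$ with $|s|\le K^3$ has $Bs=\{b\}$.

For (d), letters of $\Delta$ break no traps. Adding another letter $a$ to $\Delta$ increases the sum in $\Phi$ by at least the number of traps that $a$ breaks. By maximality, this number is at most $\lambda$.

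For (e), take distinct $y,y'\in B$, and choose $v\in\Delta^*$ with $yv=y'$ and $|v|<K$. The orbit of $y$ under $v$ stays in $B$. By (F1), $yv^K=yv^{K+1}=y'v^K$. Thus fewer than $K^2$ letters of $\Delta$ merge any two states of $B$. At most $K-1$ such merges, followed by a path to $b$, give $s$.

We now move many exposed states into traps. If $q$ is good and $q\Delta^*\not\subseteq U_q$, then a shortest word over $\Delta$ taking $q$ out of $U_q$ has length at most $K\le\ell$. By (b), the number of such $q$ is at most $2K^2RN\le n/(8C)$. So at least $n/(8C)$ exposed states $q$ satisfy $q\Delta^*\subseteq U_q$.

For each of these $q$, the set $q\Delta^*$ is closed under $\Delta$ and has at most $K$ states. Every state in it can therefore be taken into a trap by a word over $\Delta$ of length at most $K$.

Follow the images of these $q$ through $N$ rounds. In each round, apply a word over $\Delta$ of length at most $K$ that traps at least a fraction $1/N$ of the $q$ not yet trapped. Such a word exists by the pigeonhole principle. Trapped states stay trapped, and $(1-1/N)^N\le1/2$.

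We obtain a word $w_1\in\Delta^*$ and a set $E$ of exposed states with
$$|w_1|\le KN\le T/4,\qquad |E|\ge\frac n{16C},$$
such that for each $q\in E$ the state $qw_1$ lies in a trap
$$B_q\subseteq q\Delta^*\subseteq U_q.$$

The traps $B_q$, $q\in E$, are distinct. Otherwise (e) would give a word of length at most $KN+K^3\le3T/4$ that merges two states of $S_0$, contrary to (c).

Put $S_1=S_0w_1$. This set meets every $B_q$ with $q\in E$.

### Step 4. A long orbit from each trap

**Claim.** For each $q\in E$ there is a word $u_q$ with $|u_q|\le h$ such that:

1. for every $i\ge1$, the set $B_qu_q^{\,i}$ consists of a single state, denoted $x_q(i)$;
2. the states $x_q(i)$ with $1\le i\le T/(2h)$ are distinct.

*Proof.* Take $p$ and $v$ as in (6), and fix $b\in B_q$. Since $b\in q\Delta^*\subseteq U_q$, we have $d(q,b)\le K$. By (a), $d(b,q)\le K\ell$ and $d(qv,q)\le K\ell$.

Choose $v'$ with $qvv'=b$ and $|v'|\le K\ell+K$, and put $x=pvv'$. Then
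$$d(b,x)\le d(b,q)+d(q,pv)+|v'|\le K\ell+\ell+K\ell+K\le3K\ell.$$
Let $u=u_q$ be a word from (e) that collapses $B_q$ to $b$, followed by a shortest word from $b$ to $x$. Then $|u|\le K^3+3K\ell\le h$ and $B_qu=\{x\}$. This proves part 1, with $x_q(i)=bu^i$.

Suppose that $bu^i=bu^j$ with $1\le i<j\le T/(2h)$. By (F1),
$$qvv'u^i=bu^i=bu^{i+1}=xu^i=pvv'u^i.$$
Since $|vv'|\le h$, the word $vv'u^i$ has length at most $(i+1)h\le T/2$. It merges the distinct states $p,q\in S_0$, contrary to (c). ∎

### Step 5. Collecting many states on one orbit

Put
$$J=Dh+3,\qquad M=\Big\lfloor\frac{T}{2Jh}\Big\rfloor.$$
For large $n$ we have $M\ge1$ and $1\le n/M\le4DJh$.

A *block* is a word $u_q^{\,i}$ with $q\in E$ and $1\le i\le M$. A block has length at most $Mh$, but it contains at most $h$ distinct letters. By (d), the letters of a product of $j$ blocks break at most $jh\lambda$ traps in total.

Call a tuple $\tau\in Q^j$ *reachable* if there is a product $w$ of $j$ blocks such that every entry of $\tau$ lies in $S_1w$. For each reachable tuple, fix one such product $w_\tau$. **This choice depends only on $\tau$.** The empty tuple is reachable by the empty word.

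For $0\le j\le J$ and $\alpha=(q;i_1,\dots,i_j)\in E\times\{1,\dots,M\}^j$, define
$$\tau(\alpha)=\big(x_q(i_1+\dots+i_j),\ x_q(i_2+\dots+i_j),\ \dots,\ x_q(i_j)\big).$$
All the arguments are at most $JM\le T/(2h)$. By Step 4, the entries of $\tau(\alpha)$ are distinct, and the pair $(q,\tau(\alpha))$ determines $\alpha$.

Let $\theta_j$ be the fraction of $\alpha\in E\times\{1,\dots,M\}^j$ for which $\tau(\alpha)$ is not reachable. Then $\theta_0=0$. We claim that for $j<J$,
$$\theta_{j+1}\le\theta_j+\frac{n^j\cdot jh\lambda}{|E|\,M^j}.\tag{8}$$

Call $\alpha=(q;i_1,\dots,i_j)$ *obstructed* if $\tau(\alpha)$ is reachable and some letter of $w_{\tau(\alpha)}$ breaks $B_q$. There are at most $n^j$ reachable tuples $\tau\in Q^j$. For each of them, the letters of $w_\tau$ break $B_q$ for at most $jh\lambda$ values of $q$. Since $(q,\tau(\alpha))$ determines $\alpha$, at most $n^j\cdot jh\lambda$ sequences are obstructed.

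Now suppose that $\tau=\tau(\alpha)$ is reachable and $\alpha$ is not obstructed. The set $S_1$ meets $B_q$, and every letter of $w_\tau$ maps $B_q$ into itself. So $S_1w_\tau$ contains a state of $B_q$ as well as all entries of $\tau$.

For any $i\in\{1,\dots,M\}$, the block $u_q^{\,i}$ sends each $x_q(k)$ to $x_q(k+i)$, and sends $B_q$ to $x_q(i)$. Hence $S_1w_\tau u_q^{\,i}$ contains all entries of $\tau(q;i_1,\dots,i_j,i)$. All $M$ extensions of $\alpha$ therefore give reachable tuples. This proves (8).

Summing (8) over $j<J$, we get
$$\theta_J\le\frac{J^2h\lambda}{|E|}\Big(\frac nM\Big)^J\le16\,CJ^2h\,(4DJh)^J\,n^{-1/(4K)}.$$
Here $J=O(L^2\sqrt{\ln n})$, $\ln(4DJh)=O(L)$ and $K\le L$. The logarithm of the right-hand side is thus at most
$$O\big(L^3\sqrt{\ln n}\big)-\frac{\ln n}{4L},$$
which is negative for large $n$. Hence $\theta_J<1$.

It follows that there are $q\in E$ and a product $w$ of $J$ blocks such that $S_1w$ contains $J$ distinct states of the form $x_q(i)$. These states lie in one component of $u_q$, so $u_q^{\,n}$ merges them all. The word $w^*=w_0w_1w\,u_q^{\,n}$ therefore satisfies
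$$|S|-|Sw^*|\ge J-1=Dh+2.$$
On the other hand,
$$|w^*|\le\frac T4+\frac T4+JMh+nh\le(Dh+1)\,T.$$
This contradicts the $T$-stability of $S$. Proposition 7 follows, and with it Theorem 1. ∎

## 7. Concluding remark

For automata with zero, the bound $n(n-1)/2$ is sharp when aperiodicity is not assumed (Rystsov [6]). Theorem 1 shows that aperiodicity lowers the order of growth in this class too. Whether a linear bound holds for all synchronizing aperiodic automata remains open, as does the existence of a bound $O(n^{2-\varepsilon})$.
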